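# A short proof of the coarse Baum–Connes conjecture for products of CAT(0), polycyclic and relatively hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fukaya and Oguni's theorem on the coarse Baum–Connes conjecture for product groups. The proof uses no boundaries, classifying spaces or coefficients, and it assumes no known case of the conjecture. It also removes the finiteness hypothesis on the classifying spaces of the peripheral subgroups, and it allows products and relative hyperbolicity to be iterated.

## 1. Introduction

A proper metric space $Z$ *satisfies CBC* if its coarse assembly map $\mu_Z\colon KX_*(Z)\to K_*(C^*(Z))$ is an isomorphism. Groups carry proper left-invariant metrics. Call a finitely generated group *basic* if it is hyperbolic, CAT(0) or polycyclic.

**Theorem A** (Fukaya–Oguni [FO15, Theorem 1.1]). *Let $G$ be a finite direct product of finitely generated groups, each either basic or hyperbolic relative to finitely many infinite subgroups of infinite index. Suppose that every peripheral subgroup is a finite product of basic groups and has a finite universal space for proper actions. Then $G$ satisfies CBC.*

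We prove the following statement, which contains Theorem A.

**Theorem B.** *Let $\mathcal C$ be the smallest class of finitely generated groups that contains the basic groups, is closed under finite direct products, and contains every group that is hyperbolic relative to finitely many subgroups in $\mathcal C$. Every group in $\mathcal C$ satisfies CBC.*

### Previous work

The proof in [FO15] compactifies a product by a join of coronae and shows that the compactification is contractible. It then uses open cones and the Higson–Roe theorem on scalable spaces [HR95, HR00]. Following [FO12], it removes horoballs one at a time and passes to the limit with two $\varprojlim^1$ sequences. This last step is the reason for the finiteness hypothesis.

The coarse Cartan–Hadamard theorem [FO20] treats the hyperbolic and CAT(0) factors together, by constructing an ideal boundary and a coarse homotopy equivalence with its open cone.

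Zhang [Z] recovers Theorem A from a conjecture with filtered coefficients. He proves that this conjecture is closed under products, using new localization algebras, and carries the earlier arguments for the factors over to that setting.

Deng and Toyota [DT] use controlled $K$-theory to show that a twisted conjecture passes from the peripheral subgroups to a relatively hyperbolic group. They need no hypothesis on classifying spaces.

### What is new

Two observations replace this machinery.

1. The structure algebra $D^*$ can be pushed forward along a *non-proper* bornologous map, provided compactly supported functions pull back to Higson functions. Scaling towards a base point by the factor $(1+|x|)/(1+|x|+u)$ yields such a map on $X\times[0,\infty)$. The obstruction to CBC then factors through a zero group (§4).
2. The relative obstruction of a pair depends only on the geometry far from the subspace. So all horoballs can be removed at once, by comparing the cusped space with the disjoint union of its horoballs (§§5–6).

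The first is inspired by Higson and Roe's scaling argument. The second adapts an idea from [HRY] and from Roe's relative index theorem [R16]. For polycyclic groups we use the half-space decomposition of [FO15] and the homotopy argument of [HR94], which we prove in the form needed.

## 2. Conventions and standard facts

A *space* is a second countable metric space whose closed balls are compact. We allow the distance $\infty$. Products carry the sum metric, and the pieces of a disjoint union are at infinite distance. For a countable set $I$, the space $I\times Z$ is a disjoint union of copies of $Z$. Put $\mathbb R_+=[0,\infty)$.

A space is *discrete* if its balls are finite. A *net* is a coarsely dense discrete subspace. A map is *bornologous* if, for each $R$, it sends pairs at distance at most $R$ to pairs at uniformly bounded distance.

For discrete $X$, the Rips complex $P_r(X)$ consists of the probability measures on $X$ whose support has diameter at most $r$. We identify $x$ with $\delta_x$ and use the Kantorovich metric
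$$d(p,q)=\sup\Big\{\Big|\int f\,dp-\int f\,dq\Big| : f \text{ is 1-Lipschitz}\Big\}.$$
This metric is proper, extends that of $X$, and puts $p$ within distance $r$ of each point of its support. By Stone–Weierstrass, the *coordinates* $p\mapsto p(v)$, $v\in X$, generate $C_0(P_r(X))$.

A *$Z$-module* is a separable Hilbert space with a nondegenerate representation of $C_0(Z)$. It is *ample* if no nonzero function acts compactly. An operator $T$ is *locally compact* if $\phi T$ and $T\phi$ are compact for all $\phi\in C_0(Z)$, and *pseudolocal* if all $[T,\phi]$ are compact. On an ample module, $C^*(Z)$ and $D^*(Z)$ are the closures of the finite propagation operators that are locally compact and pseudolocal, respectively.

Besides elementary $C^*$-algebra $K$-theory, we use only the following facts, which set up the conjecture [HR00, Chapters 5–7 and 12].

* **(F1)** $K_{*+1}(D^*(Z)/C^*(Z))$ is the locally finite $K$-homology $K_*(Z)$. It is functorial for proper continuous maps and vanishes on spaces homeomorphic to some $W\times\mathbb R_+$.
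* **(F2)** If $H$ is an ample module and $H'$ is any module, the inclusion $H\subset H\oplus H'$ induces isomorphisms on $K_*(C^*(Z))$ and on $K_*(D^*(Z))$.
* **(F3)** For a net $X\subset Z$, the map $\mu_Z$ is the direct limit of the boundary maps $K_*(P_r(X))\to K_*(C^*(P_r(X)))$. Coarse equivalences induce isomorphisms on the source and target of $\mu$, compatibly with $\mu$.

These facts are usually stated for finite-valued metrics. Their proofs, by partitions into sets of small diameter, are unchanged when infinite distances are allowed.

### The obstruction algebra

Let $X$ be discrete, and let $\Delta(X)$ be the countable set of finitely supported probability measures on $X$ with rational masses. The part of $\ell^2(\Delta(X))\otimes\ell^2$ lying over $P_r(X)$ is an ample $P_r(X)$-module. With these modules the algebras $D^*(P_r(X))$ increase with $r$. Put
$$\mathcal D(X)=\overline{\bigcup_r D^*(P_r(X))}.$$
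Explicitly, $\mathcal D(X)$ is the closure of the $*$-algebra $\mathcal D[X]$ of bounded operators $T=(T_{pq})$ that commute with every coordinate modulo compacts and satisfy
$$\sup\{\operatorname{diam}(\operatorname{supp}p\cup\operatorname{supp}q):T_{pq}\ne0\}<\infty. \tag{1}$$

Taking the direct limit of the six-term sequences gives an exact sequence, natural for inclusions:
$$\cdots\to KX_*(X)\xrightarrow{\ \mu\ }K_*(C^*(X))\to K_*(\mathcal D(X))\to KX_{*-1}(X)\to\cdots.$$
Together with (F3) and the five lemma, it has two consequences.

* **(D1)** $X$ satisfies CBC if and only if $K_*(\mathcal D(X))=0$.
* **(D2)** If $A\subset X$ is coarsely dense, then $K_*(\mathcal D(A))\to K_*(\mathcal D(X))$ is an isomorphism.

## 3. Half-cylinders

A *half-cylinder* is a space $Z$, identified topologically with some $W\times\mathbb R_+$, whose shifts $(w,t)+u=(w,t+u)$ satisfy
$$d(z+u,z'+u)\le d(z,z')+C\qquad(u\ge0)$$
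for a constant $C$. We do not assume that $d(z,z+1)$ is bounded. The product of a half-cylinder with any space is a half-cylinder.

**Lemma 1.** *For a half-cylinder $Z$, the groups $KX_*(Z)$, $K_*(C^*(Z))$ and $K_*(D^*(Z))$ vanish. In particular, $Z$ satisfies CBC.*

*Proof.* Choose a net $X\subset Z$. A partition of unity gives a constant $c$ and a continuous map $\psi\colon Z\to P_{2c}(X)$ that fixes $X$, with $\psi(z)$ supported within distance $c$ of $z$. The formula $(p,u)\mapsto\sum_xp(x)\psi(x+u)$ defines a proper continuous map
$$P_r(X)\times\mathbb R_+\to P_{r+C+2c}(X)$$
which is the inclusion at $u=0$. So $KX_*(Z)=0$ by (F1).

Next represent $A=C^*(Z)$ on $H=H_W\otimes L^2(\mathbb R_+)$, where $H_W$ is an ample $W$-module. Let $U_u$ be the isometry of $H$ that shifts to the right by $u$. Represent $D^*(\mathbb R_+)$ on $E=\ell^2(\mathbb Q_{\ge0})\otimes\ell^2$, and put $Q=D^*(\mathbb R_+)/C^*(\mathbb R_+)$. By (F1), $K_1(Q)=0$.

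Regard $H\otimes E$ as a $Z$-module through $H$. Let $M$ be the closure of its finite propagation operators, and let $J$ be the ideal $C^*(Z;H\otimes E)$ of $M$. Shifts increase propagation by at most $C$, so we have a $*$-homomorphism
$$A\to M,\qquad T\mapsto\widehat T=\bigoplus_{u\in\mathbb Q_{\ge0}}U_uTU_u^*\otimes1 .$$

For $\phi\in C_c(Z)$ there is $\chi\in C_c(Z)$ with $\phi U_u=\phi U_u\chi$ for all $u$. Since $\chi T$ is compact and $U_u$ is strongly continuous, $u\mapsto\phi U_uTU_u^*$ is a norm continuous path of compact operators. It vanishes for large $u$. Hence $\phi\widehat T$, and likewise $\widehat T\phi$, lies in $\mathcal K(H)\otimes C_0(\mathbb R_+)$. It follows that
$$[\widehat T,1\otimes S]\in J\quad(S\in D^*(\mathbb R_+)),\qquad \widehat T(1\otimes S)\in J\quad(S\in C^*(\mathbb R_+)).$$
Thus $T\otimes S\mapsto\widehat T(1\otimes S)$ induces a $*$-homomorphism $m\colon A\otimes_{\max}Q\to M/J$.

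Now let $S$ be the unilateral shift on the summand of $E$ at $u=0$ and the identity on the other summands. It commutes exactly with every $\widehat T$, so it defines a morphism from the Toeplitz extension tensored with $A$ to the extension $0\to J\to M\to M/J\to0$. Naturality of the boundary map gives
$$\partial\, m_*(\xi\times[S])=\pm\,\iota_*\xi\qquad(\xi\in K_*(A)),$$
where $\iota(T)=T\otimes(1-SS^*)$. The left side is zero because $[S]\in K_1(Q)=0$. The projection $1-SS^*$ has rank one, so $\iota_*$ is an isomorphism by (F2). Hence $K_*(A)=0$.

Finally, $K_*(D^*(Z))=0$ by (F1) and the six-term sequence. ∎

## 4. Non-proper contractions

A bounded continuous function $f$ on a space is a *Higson function* if for all $R,\varepsilon>0$ there is a compact set $K$ such that $|f(y)-f(y')|\le\varepsilon$ whenever $y\notin K$ and $d(y,y')\le R$. These functions form a unital $C^*$-algebra. The next estimate goes back to Roe [R93].

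**Lemma 2.** *If $T$ is pseudolocal of finite propagation and $f$ is a Higson function with $0\le f\le1$, then $[T,f]$ is compact.*

*Proof.* Let $R$ exceed the propagation of $T$. Suppose first that a bounded real Borel function $k$ varies by at most $\varepsilon$ over distances at most $R$. Let $\chi_j$ be the indicator function of $\{j\varepsilon\le k<(j+1)\varepsilon\}$, and put $k'=\sum_j j\varepsilon\chi_j$. Since $\chi_iT\chi_j=0$ for $|i-j|\ge2$,
$$[k',T]=\varepsilon\sum_j\chi_{j+1}T\chi_j-\varepsilon\sum_j\chi_jT\chi_{j+1}.$$
Each sum has norm at most $\|T\|$, and $\|k-k'\|\le\varepsilon$. So $\|[T,k]\|\le4\varepsilon\|T\|$.

Now choose $K$ for $f,R,\varepsilon$, and put $\lambda=\max(0,\,1-\varepsilon\, d(\cdot,K)/R)$. Then $\lambda f$ has compact support, and $(1-\lambda)f$ varies by at most $2\varepsilon$ over distances at most $R$. So $[T,f]$ is within $8\varepsilon\|T\|$ of a compact operator. ∎

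**Proposition 3.** *Let $X$ be discrete. Suppose there is a continuous bornologous map $F\colon X\times\mathbb R_+\to P_c(X)$ with $F(x,0)=x$, all of whose coordinates are Higson functions. Then $X$ satisfies CBC.*

*Proof.* Fix $r$ and put $P=P_r(X)$. Extend $F$ to $P\times\mathbb R_+$ by $F(p,u)=\sum_xp(x)F(x,u)$. This is a continuous bornologous map into $P'=P_{r'}(X)$ for some $r'\ge r$, and it is the inclusion at $u=0$. Its coordinates are still Higson, because their values at $(p,u)$ are averages of values at points $(x,u)$ with $d(x,p)\le r$.

Let $H\subset H'$ be the modules of $P\subset P'$ from §2, and put $H''=H\otimes\ell^2(\mathbb Q_{>0})$. Then $H\oplus H''$ is an ample $(P\times\mathbb R_+)$-module, with $H$ placed at $u=0$. Regard $H''$ also as a $P'$-module through $F$. We claim that there is a commutative square of inclusions
$$
\begin{array}{ccc}
D^*(P;H)&\longrightarrow&D^*(P\times\mathbb R_+;\,H\oplus H'')\\
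\downarrow&&\downarrow\\
D^*(P';H')&\longrightarrow&D^*(P';\,H'\oplus H'').
\end{array}
$$
Only the right arrow needs justification. A pseudolocal operator of finite propagation over $P\times\mathbb R_+$ has finite propagation over $P'$, because $F$ is bornologous. By Lemma 2 it commutes modulo compacts with the coordinates of $F$, so it is pseudolocal over $P'$.

The upper right algebra has zero $K$-theory by Lemma 1. The bottom arrow is an isomorphism on $K$-theory by (F2). So the left arrow is zero on $K$-theory. As $r$ was arbitrary, $K_*(\mathcal D(X))=0$. ∎

### Conical spaces

Let $B$ be a space with finite distances and a base point $o$, and write $|x|=d(o,x)$. Call $B$ *conical* if there are a constant $C\ge1$ and a map $[0,1]\times B\to B$, $(s,x)\mapsto s\cdot x$, such that $1\cdot x=x$ and
$$d(s\cdot x,\,t\cdot x')\le C\big(s\,d(x,x')+|s-t|\,|x'|+1\big),\qquad s|x|\le C\big(|s\cdot x|+1\big). \tag{2}$$
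No continuity is required. Finite products of conical spaces are conical: scale each factor. A net containing $o$ in a conical space is conical: move $s\cdot x$ to a nearest point of the net and enlarge $C$.

*Proper CAT(0) spaces and proper geodesic hyperbolic spaces are conical.* Let $s\cdot x$ be the point at distance $s|x|$ from $o$ on a chosen geodesic $[o,x]$. It suffices to check that
$$d(s\cdot x,s\cdot x')\le s\,d(x,x')+\delta$$
for a constant $\delta$. In a CAT(0) space this holds with $\delta=0$. In a space with $\delta$-thin triangles, put $\ell=\frac12(|x|+|x'|-d(x,x'))$. The points at distance $s\ell$ from $o$ on the two geodesics are within $\delta$ of each other, so
$$d(s\cdot x,s\cdot x')\le s(|x|-\ell)+\delta+s(|x'|-\ell)=s\,d(x,x')+\delta .$$

**Proposition 4.** *If $B$ is conical and $I$ is countable, then $I\times B$ satisfies CBC.*

*Proof.* We may assume that $B$ is discrete. It suffices to construct a map $F$ as in Proposition 3 for $B$, since we can then use it in each copy of $B$.

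We use twice the following inequality, valid for nonnegative numbers with nonzero denominators:
$$\Big|\frac a{a+b}-\frac{a'}{a'+b'}\Big|\le\frac{\max(|a-a'|,\,|b-b'|)}{a'+b'}. \tag{3}$$
It follows from $ab'-a'b=a(b'-b)+b(a-a')$.

*Step 1: a coarse contraction.* For $y=(x,u)\in B\times\mathbb R_+$, put
$$\|y\|=1+|x|+u,\qquad s(y)=\frac{1+|x|}{\|y\|},\qquad g(y)=s(y)\cdot x .$$
Then $g(x,0)=x$, and (3) gives $|s(y)-s(y')|\le d(y,y')/\|y'\|$. Substituting in (2), we obtain
$$d(g(y),g(y'))\le C\big((s(y)+s(y'))\,d(y,y')+1\big), \tag{4}$$
$$s(y)^2\,\|y\|=s(y)(1+|x|)\le 1+C(|g(y)|+1). \tag{5}$$
In particular, $g$ is bornologous.

*Step 2: a Higson function for each vertex.* For $v\in B$, put
$$A_v=\{y:g(y)=v\},\qquad O_v=\{y:d(g(y),v)>3C\}.$$
We want a Higson function $\psi_v\ge0$ equal to $1$ on $A_v$ and to $0$ on $O_v$. If $O_v$ is empty, take $\psi_v=1$. Otherwise, (4) gives
$$(s(y)+s(y'))\,d(y,y')>2\qquad(y\in A_v,\ y'\in O_v).$$
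So $d(A_v,O_v)\ge1$. Moreover, such pairs $y,y'$ cannot tend to infinity at bounded distance from each other: (5) would give $s(y)\to0$, and then $s(y')\to0$ as well. Hence $d(y,A_v)+d(y,O_v)$ is at least $1$ and tends to infinity with $y$. By (3), the function
$$\psi_v(y)=\frac{d(y,O_v)}{d(y,A_v)+d(y,O_v)}$$
is Higson. (This is the Urysohn function of [DKU].)

*Step 3: normalization.* Put
$$\Psi(y)=\frac{\sum_v\psi_v(y)\,\delta_v}{\sum_v\psi_v(y)}.$$
The denominator is at least $\psi_{g(y)}(y)=1$, and $\Psi(y)$ is supported in the finite ball of radius $3C$ about $g(y)$. So $\Psi$ is a bornologous map into $P_{6C}(B)$. Its $v$-th coordinate equals
$$\psi_v\Big/\max\Big(1,\sum_{w:\,d(w,v)\le6C}\psi_w\Big),$$
which is Higson because the sum is finite. In particular, $\Psi$ is continuous.

Finally, put $F(x,u)=(1-u)\delta_x+u\Psi(x,u)$ for $u\le1$, and $F=\Psi$ for $u\ge1$. For $u\le1$, (4) gives $d(x,g(x,u))\le3C$. So $F(y)$ is also supported within $3C$ of $g(y)$, and each coordinate has changed only on a compact set. Thus $F$ satisfies the hypotheses of Proposition 3. ∎

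## 5. Excision

A *height* on a discrete space $X$ is a bornologous function $h\colon X\to\mathbb Z$ such that, writing $X_n=\{h\le n\}$, the set $X_0$ is coarsely dense in $X_n$ for every $n\ge0$.

**Proposition 5.** *Let $(X,d,h)$ and $(X',d',h')$ be discrete spaces with heights. Suppose that $X\setminus X_0=X'\setminus X'_0$ as sets and that $h=h'$ there. Suppose also that for every $R$ there is $n\ge0$ with $\min(d,R)=\min(d',R)$ on $\{h>n\}$. If three of the spaces $X,X_0,X',X'_0$ satisfy CBC, so does the fourth.*

*Proof.* Since $h$ is bornologous, condition (1) shows that $\bigcup_n\mathcal D[X_n]$ is an ideal of $\mathcal D[X]$. Let $\mathcal I$ be its closure, and define $\mathcal I'$ likewise. By (D2) and continuity of $K$-theory,
$$K_*(\mathcal I)\cong K_*(\mathcal D(X_0)),\qquad K_*(\mathcal I')\cong K_*(\mathcal D(X'_0)).$$

For $n\ge0$, let $e_n$ be the projection onto the part of the Hilbert space lying over measures supported in $\{h>n\}$. Its range is the same for $X$ and $X'$, and it commutes with the coordinates. For $T\in\mathcal D[X]$ we have $T-e_nTe_n\in\mathcal I$, again by (1). Also $e_n\mathcal D[X_n]e_n=0$. Therefore
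$$\|T+\mathcal I\|=\lim_n\|e_nTe_n\|, \tag{6}$$
and the same formula holds for $X'$.

Let $\mathcal E$ be the $*$-algebra of operators on the range of $e_0$ that belong to both $\mathcal D[X]$ and $\mathcal D[X']$. If $T$ belongs to either algebra, then $e_nTe_n\in\mathcal E$ for large $n$: apply the hypothesis with $R$ larger than the supremum in (1). So $\mathcal E$ has dense image in both quotients, and by (6) the two quotient norms agree on it. Hence
$$\mathcal D(X)/\mathcal I\;\cong\;\mathcal D(X')/\mathcal I'.$$

In one of the pairs $(X,X_0)$ and $(X',X'_0)$, both spaces satisfy CBC. By (D1) and the six-term sequence of that pair, the common quotient has zero $K$-theory. The six-term sequence of the other pair finishes the proof. ∎

## 6. Proof of Theorem B

Call a space $Y$ *stable* if $I\times B\times Y$ satisfies CBC for every countable $I$ and every conical $B$. Call a space $Z$ *good* if $Z\times Y$ is stable whenever $Y$ is. Both properties are invariant under coarse equivalence. We record three consequences.

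* A point is stable by Proposition 4. So good spaces satisfy CBC.
* Finite products of good spaces are good, by definition.
* If $Y$ is stable, so is every $I\times B\times Y$. Hence conical spaces are good. Also, to show that $Z$ is good, it suffices to prove CBC for $Z\times Y$ for every discrete stable $Y$.

Hyperbolic and CAT(0) groups are coarsely equivalent to conical spaces by the Švarc–Milnor lemma, so they are good. The next two propositions therefore show that every group in $\mathcal C$ is good.

**Proposition 6.** *Polycyclic groups are good.*

*Proof.* A polycyclic group has a subgroup of finite index that is a cocompact lattice in a connected, simply connected solvable Lie group $L$ [Ra, Theorems 3.1 and 4.28]. We show by induction on $\dim L$ that $L$ is good, for any proper left-invariant metric inducing its topology. Dimension zero is trivial.

If $\dim L>0$, choose a surjective Lie homomorphism $\pi\colon L\to\mathbb R$ and a one-parameter subgroup $(a_t)$ with $\pi(a_t)=t$. Put $N=\ker\pi$. The map $(z,t)\mapsto a_tz$ is a homeomorphism $N\times\mathbb R\to L$. So $N$ is connected and simply connected, and it is good by induction. The half-spaces $L_\pm=\pi^{-1}(\pm\mathbb R_+)$ are half-cylinders, because their shifts are the isometric left translations by $a_{\pm u}$.

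Choose a net $\Lambda_0\subset N$. Put $\Lambda=\bigcup_{k\in\mathbb Z}a_k\Lambda_0$ and $\Lambda_\pm=\Lambda\cap L_\pm$. Right multiplication by $a_t$ changes $\pi$ by $t$ and moves every point by the same distance. So $\Lambda$ and $\Lambda_\pm$ are nets in $L$ and $L_\pm$, and $\pi$ is a height on both $\Lambda$ and $\Lambda_+$.

Let $Y$ be discrete and stable. Apply Proposition 5 to $X=\Lambda\times Y$ and $X'=\Lambda_+\times Y$, with height $\pi$. The spaces $X'$ and $X_0=\Lambda_-\times Y$ satisfy CBC by Lemma 1. The space $X'_0=\Lambda_0\times Y$ does because $N$ is good. Hence so does $X$, which is a net in $L\times Y$. ∎

**Proposition 7.** *A finitely generated group $G$ that is hyperbolic relative to good finitely generated subgroups $\Gamma_1,\dots,\Gamma_k$ is good.*

*Proof.* The combinatorial horoball $\mathcal H(\Gamma_i)$ is the graph with vertex set $\Gamma_i\times\{0,1,2,\dots\}$. It has vertical edges from $(\gamma,n)$ to $(\gamma,n+1)$, and horizontal edges from $(\gamma,n)$ to $(\gamma',n)$ whenever $0<d_{\Gamma_i}(\gamma,\gamma')\le2^n$. We call $n$ the *depth*.

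Choose a finite generating set of $G$ containing those of the $\Gamma_i$. The cusped graph $\Sigma$ is obtained from the Cayley graph by attaching a copy of $\mathcal H(\Gamma_i)$ along every coset $g\Gamma_i$. It is locally finite. Relative hyperbolicity means that $\Sigma$ is hyperbolic [GM, Theorem 3.25], and this is the definition used in [FO15]. Let
$$\Sigma'=\bigsqcup_{i=1}^k\,(G/\Gamma_i)\times\mathcal H(\Gamma_i)$$
be the disjoint union of the same horoballs.

Let $Y$ be discrete and stable. Let $X$ and $X'$ be the products with $Y$ of the vertex sets of $\Sigma$ and $\Sigma'$, with depth as height. A path of length at most $R$ that starts at depth greater than $R$ stays in one horoball. So Proposition 5 applies. Three of its four spaces satisfy CBC:

* $X$ does, because $\Sigma$ is conical and $Y$ is stable.
* $X'$ does by Lemma 1. Indeed, the union of the vertical edges of $\Sigma'$, with the induced metric, is a half-cylinder. Integer shifts are 1-Lipschitz because they send edges to edges, and every shift is within distance $1$ of an integer shift.
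* $X'_0$ does. The horoball induces a proper left-invariant metric on $\Gamma_i$, so $X'_0$ is coarsely equivalent to $\bigsqcup_{i=1}^k(G/\Gamma_i)\times\Gamma_i\times Y$. Each of these $k$ pieces satisfies CBC because $\Gamma_i\times Y$ is stable, and $\mathcal D$ takes finite disjoint unions to direct sums.

Hence $X_0=G\times Y$ satisfies CBC. Here $G$ carries the metric induced from $\Sigma$. That metric is proper and left-invariant, so it is coarsely equivalent to a word metric. ∎

This proves Theorem B, and with it Theorem A.

## 7. Remarks

1. Every proper coarsely convex space in the sense of [FO20] is conical. Choose good quasi-geodesics $\gamma_x\colon[0,a_x]\to B$ from $o$ to $x$, and put $s\cdot x=\gamma_x(sa_x)$. The convexity inequality and the quasi-geodesic bounds give (2). So Proposition 4 also reproves CBC for these spaces, without an ideal boundary. Groups coarsely equivalent to them may be added to the basic groups in Theorem B.

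2. The proof of Proposition 7.2 in the arXiv version of [FO15] treats the half-spaces $L_\pm$ as flasque under a translation. This requires the translation to be at bounded distance from the identity, which fails in Sol. Lemma 1 has no such requirement.
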